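\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$ \medskip}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\E{{\sf E}}
\def\Pr{{\sf P}}
\def\F{{\mathbb F}}
\def\ex{{\rm ex}}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exponents for coloring $H$-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.4in}

\begin{abstract}
For a family $\cH$ of $r$-uniform hypergraphs, let $m_k(\cH)$ be the least number of edges in an $\cH$-free $r$-uniform hypergraph that is not $k$-colorable. Bohman, Frieze and Mubayi asked how fast $m_k(\cH)$ grows. We prove the following for every $r\ge 3$.

\noindent
$\bullet$ Suppose that each member of $\cH$ is connected through pairs of vertices; every tightly connected hypergraph has this property. Then, up to logarithmic factors in $k$, the condition on the chromatic number can be replaced by a condition on degrees alone. Thus both $m_k(\cH)$ and the off-diagonal Ramsey number of $\cH$ are governed by a problem of Tur\'an type.

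\noindent
$\bullet$ If $H$ is complete $r$-partite with parts of sizes $s_1,\ldots,s_{r-1},p$ and $p$ is large, then the Ramsey number of $H$ versus a $t$-clique is $t^{(r-1)s_1\cdots s_{r-1}}$ up to logarithmic factors. We determine $m_k(H)$ to the same accuracy.

\noindent
$\bullet$ Every rational number greater than $r$ is the exponent of $m_k(\cH)$ for some finite family $\cH$, and every rational number greater than $1$ is the exponent of the off-diagonal Ramsey number of such a family. For Ramsey exponents at least $r-1$, a single forbidden hypergraph suffices.
\end{abstract}

\section{Introduction}

We call an $r$-uniform hypergraph $G$ an $r$-graph and write $|G|$ for its number of edges. A set of vertices is independent if it contains no edge, and $\alpha(G)$ is the largest size of such a set. The chromatic number $\chi(G)$ is the least number of independent sets that cover the vertices. We say that $G$ is $\cH$-free if no subhypergraph of $G$, induced or not, is a copy of a member of $\cH$. This paper concerns a question of Bohman, Frieze and Mubayi~\cite{BFM}:
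\smallskip

Given a family $\cH$ of $r$-graphs, how does the least number $m_k(\cH)$ of edges in an $\cH$-free $r$-graph with $\chi>k$ grow with $k$?
\smallskip

When nothing is forbidden, the answer has order $k^r$ (see Alon~\cite{A}). The question is closely tied to the Ramsey number $R(\cH,t)$, the least $n$ such that every $\cH$-free $r$-graph on $n$ vertices has an independent set of size $t$. For both, the standard construction is a random hypergraph from which the copies of members of $\cH$ have been deleted. Let
$$\rho(\cH)=\min_{H\in\cH}\,\max_{H'\subseteq H,\,|H'|\ge2}\,\frac{|H'|-1}{|V(H')|-r}.$$

\begin{theorem} {\bf (Bohman--Frieze--Mubayi \cite{BFM})}\label{bfm}
Let $\cH$ be a finite family with $\rho(\cH)>1/(r-1)$, and put $l=r-1/\rho(\cH)$. Then
$$m_k(\cH)=O\left((k^{r-1}\log k)^{l/(l-1)}\right).$$
\end{theorem}

This is sharp for $(r,l)$-systems, in which no two edges share $l$ vertices~\cite{KMRT}. Up to logarithmic factors it is also sharp for $r$-graphs with independent neighborhoods~\cite{BFM}. Such examples suggested that $\rho$ is the invariant that controls the problem.

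For many $\cH$, algebra gives $\cH$-free hypergraphs that are much denser than the random ones. These are often $r$-partite, and so say nothing directly about chromatic number. Our main result is that, for a large class of $\cH$, any sufficiently dense and evenly distributed example can be converted into one of large chromatic number.

\begin{definition}
An $r$-graph is {\em linked} if it has at least two edges, and every two of its edges are joined by a sequence of edges in which consecutive members share at least two vertices.
\end{definition}

For $r=3$ this is the usual notion of tight connectivity. For $r\ge4$ it is a weaker requirement.

\begin{definition}
Let $k$ be a positive integer. An $r$-graph on $n\ge1$ vertices is {\em $k$-rich} if it has at least $2^{-r-1}nk^{r-1}$ edges and, for $1\le i\le r$, every $i$-set of vertices lies in at most $k^{r-i}$ edges. Let $g_k(\cH)$ be the least number of edges in an $\cH$-free $k$-rich $r$-graph.
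\end{definition}

Richness involves only degrees. For instance, the complete $r$-partite $r$-graph with parts of size $k$ is $k$-rich, although it is $2$-colorable.

\begin{theorem}\label{main}
Fix $r\ge3$. There is a constant $C=C(r)$ such that the following hold for every family $\cH$ of linked $r$-graphs and all sufficiently large $k$.
\begin{enumerate}
\item[(a)] Every $r$-graph $G$ on $n$ vertices with $\alpha(G)\le n/(2k)$ has a spanning $k$-rich subhypergraph.
\item[(b)] If $G$ is an $\cH$-free $k$-rich $r$-graph on $n$ vertices, then there is an $\cH$-free $r$-graph $G^*$ on $n$ vertices with $|G^*|\le|G|$ and
$$\alpha(G^*)\le C\,\frac nk\,(\log k)^{r/2}.$$
\end{enumerate}
Consequently,
$$g_{k_-}(\cH)\le m_k(\cH)\le g_{k_+}(\cH),$$
where $k_-=\lfloor k/(5r\log k)\rfloor$ and $k_+=\lceil 2Ck(\log k)^{r/2}\rceil$.
\end{theorem}

The proof of (b) combines two earlier ideas. Alon and R\"odl~\cite{AR} overlaid random copies of an $H$-free graph to bound multicolor Ramsey numbers. There each copy needs its own color, because the union is not $H$-free. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite{CFG} used a random coloring of pairs to keep tight components apart. They obtained $3$-graphs on $n$ vertices with independence number $O((\log n)^{3/2})$ in which every tight component is tripartite. That result is the case of (b) in which $G$ is complete tripartite.

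\begin{remark}
The assumption that $\cH$ consists of linked $r$-graphs cannot be dropped. Complete $r$-partite $r$-graphs have independent neighborhoods, so $g_k\le k^r$ for that restriction, whereas $m_k=k^{r+1/(r-1)+o(1)}$ by \cite{BFM}.
\end{remark}

Our applications all have the same form, so we give it a name.

\begin{definition}\label{type}
For a real number $l$ with $1<l<r$, put
$$\beta=\frac{(r-1)l}{l-1},\qquad \tau=\frac{r-1}{r-l}.$$
A family $\cH$ of $r$-graphs has {\em type $l$} if, as $k,t\to\infty$,
$$\Omega(k^\beta)\le m_k(\cH)\le O\left((k\log^{r/2}k)^\beta\right)$$
and
$$\Omega\left((t/\log^{r/2}t)^\tau\right)\le R(\cH,t)\le O(t^\tau).$$
\end{definition}

For integer $l$, these are the exponents of $(r,l)$-systems. As usual, we identify a single $r$-graph $H$ with the family $\{H\}$.

\subsection{Complete $r$-partite hypergraphs}

Let $K(s_1,\ldots,s_r)$ be the complete $r$-partite $r$-graph with parts of sizes $s_1,\ldots,s_r$, and put $s=s_1\cdots s_{r-1}$. Write $\ex(n,\cH)$ for the largest number of edges in an $\cH$-free $r$-graph on $n$ vertices. The classical argument of Erd\H os~\cite{E} gives
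\begin{equation}\label{erdos}
\ex(n,K(s_1,\ldots,s_r))=O(n^{r-1/s}).
\end{equation}
This is sharp for $K(1,2,2)$ by a result of Mubayi~\cite{M}, and for large $s_r$ by a result of Ma, Yuan and Zhang~\cite{MYZ}. We solve the coloring and Ramsey problems in these cases, up to logarithmic factors.

\begin{theorem}\label{partite}
Fix $r\ge3$ and positive integers $s_1,\ldots,s_{r-1}$ with product $s$. For every sufficiently large $p$, the $r$-graph $H=K(s_1,\ldots,s_{r-1},p)$ has type $r-1/s$. In particular,
$$m_k(H)=k^{(r-1)(rs-1)/(rs-s-1)+o(1)},\qquad R(H,t)=t^{(r-1)s+o(1)}.$$
The $3$-graph $H=K(1,2,2)$ has type $5/2$, so $m_k(H)=k^{10/3+o(1)}$ and $R(H,t)=t^{4+o(1)}$.
\end{theorem}

Note that $\rho(K(1,2,2))=3/2$, so Theorem~\ref{bfm} gives the exponent $7/2$. Thus $\rho$ already predicts the wrong exponent for a $3$-graph with five vertices and four edges.

\subsection{Rational exponents}

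Which exponents can occur? For Tur\'an numbers, Bukh and Conlon~\cite{BC} realized every rational in $(1,2)$ by a finite family of graphs, and Fitch~\cite{F} extended this to hypergraphs. The version for a single graph was settled recently~\cite{AB,CJ}. We prove that $m_k(\cH)$ and $R(\cH,t)$ also take every rational exponent above the trivial lower bound. In effect, the formula for $(r,l)$-systems holds for all rational $l$.

\begin{theorem}\label{rational}
Fix $r\ge3$. For every rational $l$ with $1<l<r$, there is a finite family of $r$-graphs of type $l$. If $l\ge r-1$, then there is a single $r$-graph of type $l$.
\end{theorem}

As $l$ varies, $\beta$ runs through all rationals greater than $r$ and $\tau$ through all rationals greater than $1$. In particular, for every rational $\tau\ge2$ there is a $3$-graph $H$ with $R(H,t)=t^{\tau+o(1)}$.

No $(r,2)$-system contains a linked $r$-graph, so linked families cannot have type less than $2$. For $1<l<2$ we therefore use a second construction. It places random stars in the blocks of an incidence structure, as Kostochka, Mubayi and Verstra\"ete~\cite{KMV} did for loose cycles.

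\subsection{The graph case}

For graphs, the Ramsey exponents of cliques are now known, by work of Mattheus and Verstra\"ete~\cite{MV} and Brada\v c~\cite{B}. Yang~\cite{Y} realized all rational exponents greater than $1$ for multicolor Ramsey numbers, in which a graph $H$ is forbidden in each of at least three colors and a clique in one more. In our results $H$ is forbidden in just one color. This depends on having $r\ge3$, and we obtain nothing new for graphs.

\medskip
Section 2 contains the proof of Theorem~\ref{main}. Section 3 supplies the rich hypergraphs to which we apply it. Theorems~\ref{partite} and~\ref{rational} are proved in Sections 4 and 5, and Section 6 lists some open problems. All logarithms are natural.

\section{From degrees to colorings: Proof of Theorem \ref{main}}

We will twice use the following standard negative correlation inequality.

\begin{lemma}\label{neg}
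Suppose that the elements of a finite set independently receive one random color each, with arbitrary distributions. For each color $i$, let $\cE_i$ be an event that depends only on the set of elements of color $i$ and is preserved when this set shrinks. Then $\Pr(\bigcap_i\cE_i)\le\prod_i\Pr(\cE_i)$.
\end{lemma}

\noindent{\bf Proof.} Consider an element that receives color $i$ with probability $a_i$. Change the experiment so that it receives each color $i$ independently with probability $a_i$, and thus may have several colors or none. Condition on all the other elements. If some $\cE_i$ fails when our element is uncolored, then $\bigcap_i\cE_i$ fails in both experiments. Otherwise let $J$ be the set of $i$ such that giving it color $i$ destroys $\cE_i$. The conditional probability of $\bigcap_i\cE_i$ changes from $1-\sum_{i\in J}a_i$ to $\prod_{i\in J}(1-a_i)$, which is at least as large. Once every element has been changed, the $\cE_i$ are independent and have their original probabilities.\qed

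\noindent{\bf Proof of Theorem \ref{main}.}
(a) Let $G'$ be a maximal spanning subhypergraph of $G$ in which every $i$-set lies in at most $k^{r-i}$ edges, for $1\le i\le r$. Call an $i$-set {\em full} if it lies in exactly $k^{r-i}$ edges of $G'$. The edges of $G'$ are full, and so by maximality every edge of $G$ contains a full set.

Suppose that $G'$ is not $k$-rich. Then the number of full $i$-sets is at most
$$\binom ri\frac{|G'|}{k^{r-i}}<\binom ri2^{-r-1}nk^{i-1}.$$
Pick each vertex independently with probability $1/k$. On average we pick $n/k$ vertices and fewer than $n/(2k)$ full sets. Deleting a vertex from each of these full sets shows that $\alpha(G)>n/(2k)$, a contradiction.

\medskip
(b) Let $V=V(G)$ and put
$$\e=2^{-2r-4},\qquad L=\lceil 2\e^{-1}\log k\rceil,\qquad \theta=\frac{L^{r/2}}k,\qquad t=\lceil2\theta n\rceil.$$
Since $2^{-r-1}nk^{r-1}\le|G|\le n^r/r!$, we have $n\ge k/2$. Hence $\theta\to0$ and $\theta n\to\infty$ as $k\to\infty$, and we may assume that $t\le3\theta n\le n$.

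\medskip
\noindent{\bf Construction.} Let $\pi_1,\ldots,\pi_L$ be independent uniformly random permutations of $V$. Independently, give each pair of vertices a uniformly random color from $\{1,\ldots,L\}$. An $r$-set is an edge of $G^*$ if, for some $i$, it is an edge of $\pi_i(G)$ and all of its pairs have color $i$.
\medskip

Two edges of $G^*$ that share a pair have the same index $i$. So every linked subhypergraph of $G^*$ lies in a single $\pi_i(G)$, and $G^*$ is $\cH$-free. Also
$$\E|G^*|=L^{1-\binom r2}|G|\le|G|/L^2,$$
so $|G^*|\le|G|$ with probability $1-o(1)$.

To bound $\alpha(G^*)$, we first consider one copy of $G$. Let $W\subseteq V$ contain each vertex with probability $\theta$, and let the graph $Q$ contain each pair with probability $1/L$, all independently. Say that an edge of $G$ {\em survives} if it lies in $W$ and all of its pairs lie in $Q$. Since $k\theta=L^{r/2}$, the expected number of surviving edges is
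$$\mu=|G|\,\theta^rL^{-\binom r2}\ge2^{-r-1}\theta n\,(k\theta)^{r-1}L^{-\binom r2}=2^{-r-1}\theta n.$$
Let $\overline\Delta$ be the sum of $\Pr(e\mbox{ and }f\mbox{ survive})$ over all ordered pairs of intersecting edges, including those with $e=f$. The degree bounds give
$$\overline\Delta\le\mu\sum_{i=1}^r\binom ri(k\theta)^{r-i}L^{\binom i2-\binom r2}
=\mu\sum_{i=1}^r\binom riL^{-(i-1)(r-i)/2}\le2^r\mu.$$
By Janson's inequality (see \cite[Section 2.2]{JLR}),
$$\Pr(\mbox{no edge survives})\le\exp\left(-\frac{\mu^2}{2\overline\Delta}\right)\le\exp(-4\e\theta n).$$
The conditional probability of this event given $|W|$ is a nonincreasing function of $|W|$, and $\Pr(|W|\le t)\ge1/2$. So if $W$ is instead a uniformly random $t$-set, then
\begin{equation}\label{onecopy}
\Pr(\mbox{no edge survives})\le2\exp(-4\e\theta n)\le e^{-\e t}.
\end{equation}

Now fix a $t$-set $S\subseteq V$. Let $\cE_i$ be the event that no edge of $\pi_i(G)$ inside $S$ has all of its pairs colored $i$. The set $\pi_i^{-1}(S)$ is a uniformly random $t$-set. The preimages of the pairs of color $i$ form a graph that is distributed as $Q$ and is independent of $\pi_i$. Hence $\Pr(\cE_i)\le e^{-\e t}$ by \eqref{onecopy}. Apply Lemma~\ref{neg} with the permutations fixed, and then use their independence. This gives
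$$\Pr(S\mbox{ is independent in }G^*)\le\E\prod_{i=1}^L\Pr(\cE_i\mid\pi_i)=\prod_{i=1}^L\Pr(\cE_i)\le e^{-\e tL}\le k^{-2t}.$$
There are at most $(en/t)^t\le k^t$ choices for $S$. So with probability $1-o(1)$ we have $\alpha(G^*)<t\le3L^{r/2}n/k$. This proves (b).

\medskip
It remains to compare $m_k$ with $g_k$. Applying (b) with $k_+$ in place of $k$ gives an $\cH$-free $r$-graph with at most $g_{k_+}(\cH)$ edges and chromatic number at least $k_+/(C\log^{r/2}k_+)>k$.

For the other inequality, let $G$ attain $m_k(\cH)$ and have $n$ vertices, none of them isolated. Every $(r,2)$-system is $\cH$-free, so $|G|=O((k^{r-1}\log k)^2)$ by Theorem~\ref{bfm}, and hence $n\le k^{2r}$. Suppose that $G$ has no $k_-$-rich subhypergraph. By (a), we can then repeatedly remove an independent set containing at least a $1/(2k_-)$ fraction of the remaining vertices. This gives $\chi(G)\le2k_-\log n+1\le k$, a contradiction. So $|G|\ge g_{k_-}(\cH)$.\qed

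\section{Algebraic hypergraphs}

From now on we write $\gamma=(l-1)/(r-1)$, so that $\beta=l/\gamma=r-1+1/\gamma$ and $\tau=1/(1-\gamma)$. We begin by recording what has to be checked in each application.

\begin{lemma}\label{criterion}
A family $\cH$ has type $l$ if the following hold for all large $n$.
\begin{enumerate}
\item[(A)] Every $\cH$-free $r$-graph on $n$ vertices has a set of $\Omega(n)$ vertices that spans $O(n^l)$ edges.
\item[(B)] Some $\cH$-free $r$-graph has $\Theta(n)$ vertices, $O(n^l)$ edges and independence number $O(n^{1-\gamma}\log^{r/2}n)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} In the set given by (A), keep each vertex with probability a small constant times $n^{-\gamma}$, and delete one vertex from each remaining edge. This gives an independent set of size $\Omega(n^{1-\gamma})$, so $R(\cH,t)=O(t^\tau)$. By removing such sets repeatedly, we can color half of the vertices with $O(n^\gamma)$ colors. Summing a geometric series, every $\cH$-free $r$-graph on $n$ vertices has chromatic number $O(n^\gamma)$.

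Now we argue as in \cite{KMRT,BFM}. Let $G$ be $\cH$-free with $\chi(G)>k$, and put $k'=\lfloor k/2\rfloor$. By a theorem of Erd\H os and Lov\'asz~\cite{EL}, the vertices of degree at most $(k')^{r-1}/(4r)$ can be colored with $k'$ colors. The other vertices number $O(|G|/k^{r-1})$ and need more than $k/2$ colors. So $(|G|/k^{r-1})^\gamma=\Omega(k)$, that is, $|G|=\Omega(k^\beta)$.

The other two bounds follow from (B). For $m_k(\cH)$, let $n^\gamma$ be a large constant times $k\log^{r/2}k$. For $R(\cH,t)$, let $n^{1-\gamma}$ be a small constant times $t/\log^{r/2}t$.\qed

The next lemma is a form of the random algebraic construction of Bukh and Conlon~\cite{BC}; see also \cite{F,MYZ}. We need parts of different sizes and control of all degrees, so we include the proof. It uses two facts from \cite[Lemmas 2.3 and 2.7]{BC}, each valid for all sufficiently large $q$.
\begin{enumerate}
\item[(F1)] For fixed $D$, a uniformly random polynomial of degree at most $D$ over $\F_q$ vanishes at any $m\le D$ given distinct points with probability $q^{-m}$.
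\item[(F2)] Let $W_1,W_2$ be the sets of $\F_q$-points of two varieties defined over $\F_q$, where the numbers of variables and equations and all degrees are bounded by a constant. Then $|W_1\setminus W_2|$ is either at most a constant or at least $q/2$.
\end{enumerate}

For disjoint vertex sets $X$ and $Z$ of a hypergraph, let $e(X|Z)$ be the number of edges that lie in $X\cup Z$ and meet $X$.

\begin{lemma}\label{algebraic}
Fix positive integers $u\ge2$, $d_1,\ldots,d_u$, $c$ and $h$. There is $p_0\ge2$ such that, for every large prime $q$, there is a $u$-partite $u$-graph $A$ with parts $V_i$ of size $q^{d_i}$ and the following properties, where $w(X)=\sum_id_i|X\cap V_i|$.
\begin{enumerate}
\item[(i)] Let $Y$ be a set of fewer than $u$ vertices from distinct parts, and put $\mu=q^{d_1+\cdots+d_u-w(Y)-c}$. The number of edges containing $Y$ is between $\mu/2$ and $2\mu$ if $\mu\ge q$, and is at most $q$ otherwise.
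\item[(ii)] There are no pairwise disjoint sets $Z,X_1,\ldots,X_{p_0}$, each of size at most $h$, such that $X_i\ne\emptyset$ and $c\cdot e(X_i|Z)\ge w(X_i)$ for all $i$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Put $M=h\max_id_i+1$, and let $D$ be an even integer larger than both $M(2h)^u$ and $2\sum_id_i$. Let the $V_i$ be disjoint copies of the spaces $\F_q^{d_i}$. The edges of $A$ are the common zeros of $c$ independent random polynomials of degree at most $D$ on $V_1\times\cdots\times V_u$. By (F1), any $D$ potential edges appear independently, each with probability $q^{-c}$.

The number of edges containing $Y$ therefore has the same $D$th central moment as a binomial variable of mean $\mu$, namely $O((\mu+1)^{D/2})$. So it differs from $\mu$ by more than $\max\{\mu,q\}/2$ with probability $O(q^{-D/2})$. Since $\mu<q$ implies $\mu\le1$, a union bound shows that (i) holds with probability $1-o(1)$.

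For (ii), fix $Z$. Call a nonempty set $X$ disjoint from $Z$ {\em dense} if $c\cdot e(X|Z)\ge w(X)$. Every dense set contains a minimal one. If $X$ is a minimal dense set and $\emptyset\ne Y\subseteq X$, then $c\cdot e(X\setminus Y|Z)\le w(X\setminus Y)$. Subtracting, we find that
\begin{equation}\label{balanced}
\mbox{every $Y\subseteq X$ meets at least $w(Y)/c$ of the edges in $X\cup Z$.}
\end{equation}

A {\em pattern} consists of a set $X$ of at most $h$ formal vertices, each assigned to a part, and a $u$-partite $u$-graph on $X\cup Z$ that satisfies \eqref{balanced} and has all of its edges meeting $X$. Up to renaming the formal vertices, there are $O(1)$ patterns. Fix one, and let $N$ count the injections $X\to V(A)\setminus Z$ that respect the parts and, together with the identity on $Z$, take edges to edges.

We claim that $\E N^M=O(1)$. Expand $N^M$ as a sum over sequences of $M$ injections, chosen one at a time. Each sequence requires at most $D$ edges. Given the earlier injections and a set $Y\subseteq X$, there are $O(q^{w(Y)})$ choices for the next injection such that $Y$ is exactly the set of vertices with previously unused images. By \eqref{balanced}, such a choice requires at least $w(Y)/c$ new edges, which multiplies the probability by at most $q^{-w(Y)}$. So each of the $M$ steps contributes a factor $O(1)$, as claimed.

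The edge conditions define a variety $W_1$ of bounded complexity. The maps that are not injective or that meet $Z$ form another such variety $W_2$, and $N=|W_1\setminus W_2|$. By (F2), there is a constant $p_1$ such that
$$\Pr(N>p_1)=\Pr(N\ge q/2)=O(q^{-M}).$$
There are $O(q^{M-1})$ choices for $Z$ and the pattern, so with probability $1-o(1)$ we have $N\le p_1$ for all of them. Then each $Z$ has only a bounded number of minimal dense sets of size at most $h$, which gives (ii).\qed

Together with Theorem~\ref{main}, this gives a general way to determine the type of a linked family.

\begin{lemma}\label{linked}
Fix $r\ge3$, a rational $l$ with $1<l<r$, and $h\ge1$. There is $p_0\ge2$ with the following property. Let $\cH$ be a family of linked $r$-graphs with $\ex(n,\cH)=O(n^l)$. Suppose that each member of $\cH$ has pairwise disjoint vertex sets $Z,X_1,\ldots,X_{p_0}$, each of size at most $h$, with
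$$0<|X_i|\le(r-l)\,e(X_i|Z)\qquad\mbox{for all }i.$$
Then $\cH$ has type $l$.
\end{lemma}

\noindent{\bf Proof.} Condition (A) holds by assumption. Choose an integer $d\ge2/\gamma$ such that $c=(r-l)d$ is an integer. Apply Lemma~\ref{algebraic} with $u=r$ and all $d_i=d$, and put $n=q^d$. The resulting $r$-graph $A$ has $rn$ vertices. It is $\cH$-free by (ii), and $n^l/2\le|A|\le2n^l$ by (i).

Let $k=\lceil(2n^{l-1})^{1/(r-1)}\rceil$, so that $k\ge n^\gamma\ge q^2$. Every vertex has degree at most $2n^{l-1}\le k^{r-1}$. For $2\le i<r$, every $i$-set lies in at most $\max\{2n^{l-i},q\}\le k^{r-i}$ edges, because
$$\gamma(r-i)-(l-i)=\frac{(i-1)(r-l)}{r-1}>0.$$
Finally,
$$\frac{|A|}{rn\,k^{r-1}}\ge\frac{1-o(1)}{4r}>2^{-r-1}.$$
So $A$ is $k$-rich. Theorem~\ref{main}(b) now gives (B) when $n$ is the $d$th power of a prime, and Bertrand's postulate extends this to all large $n$.\qed

\section{Complete $r$-partite hypergraphs}

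\noindent{\bf Proof of Theorem \ref{partite}.}
Put $l=r-1/s$ and $h=s_1+\cdots+s_{r-1}$. The $r$-graph $H=K(s_1,\ldots,s_{r-1},p)$ is linked, and $\ex(n,H)=O(n^l)$ by \eqref{erdos}. Let $Z$ be the union of the first $r-1$ parts, and let the $X_i$ be the singletons of the last part. Then $e(X_i|Z)=s$, so Lemma~\ref{linked} applies whenever $p\ge p_0$.

For $K(1,2,2)$, condition (A) with $l=5/2$ again follows from \eqref{erdos}. For (B) we use a tripartite variant of the construction in \cite{M}. Take three copies of $\F_q\times(\F_q\setminus\{0\})$. Vertices $(x_1,x_2)$, $(y_1,y_2)$, $(z_1,z_2)$, one from each copy, form an edge if
$$x_1+y_1+z_1=x_2y_2z_2.$$
If $xyz$ and $xy'z$ are edges with $y\ne y'$, then $y_1-y_1'=x_2(y_2-y_2')z_2$. So $y_2\ne y_2'$, and $x,y,y'$ determine $z$. By the symmetry between the three parts, there is no copy of $K(1,2,2)$.

This $3$-graph has $3q(q-1)$ vertices, each of degree $q(q-1)^2$, and every pair lies in at most $q-1$ edges. For large $q$ it is therefore $k$-rich with $k=\lceil q^{3/2}\rceil$. Theorem~\ref{main}(b) and Bertrand's postulate give (B).\qed

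\section{Rational exponents}

This section is devoted to Theorem~\ref{rational}. A {\em rooted graph} is a graph $T$ with a distinguished proper subset of vertices, called roots. For a set $U$ of non-roots, let $e_T(U)$ be the number of edges meeting $U$. The graph $T^p$ consists of $p$ copies of $T$ that share their roots and are otherwise disjoint. We use two known results. The second is needed only for the statement about a single $r$-graph.

\begin{lemma} {\bf (\cite[Lemma 1.3]{BC})}\label{trees}
For all integers $1\le a\le b$, there is a rooted tree $T$ with $a$ non-roots and $b$ edges such that $e_T(U)\ge(b/a)|U|$ for every set $U$ of non-roots.
\end{lemma}

\begin{theorem} {\bf (\cite[Section 2.4]{CJ})}\label{single}
For every rational $\sigma\ge1$, there is a rooted bipartite graph $F$ whose set $U$ of non-roots satisfies $e_F(U)=\sigma|U|$, such that for every $p$ the graph $F^p$ is connected and $\ex(n,F^p)=O(n^{2-1/\sigma})$.
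\end{theorem}

We also need the sunflower lemma in a form for sequences.

\begin{lemma}\label{sunflower}
Fix $h$ and $p_0\ge2$, and let $p$ be sufficiently large. Given $p$ distinct sequences of a common length at most $h$, we can choose $p_0$ of them and a set $Z$ of size at most $h$ with the following properties. No element outside $Z$ occurs in two chosen sequences. Each coordinate is either {\em fixed}, meaning that it is the same element of $Z$ in all chosen sequences, or {\em free}, meaning that it lies in $Z$ in none of them.
\end{lemma}

\noindent{\bf Proof.} Each set underlies at most $h^h$ of the sequences. By the Erd\H os--Rado lemma~\cite{ER}, there are $p_0(h+1)^h$ sequences whose underlying sets form a sunflower. Let $Z$ be its kernel. There are at most $(h+1)^h$ ways to specify which coordinates lie in $Z$ and what their values are, so $p_0$ of these sequences agree in this respect.\qed

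Let $T$ be as in Lemma~\ref{trees} and let $m\ge2$. Let $T^+$ be the $m$-graph obtained by adding $m-2$ new vertices to each edge of $T$, using different vertices for different edges. Let $\cF(T,m,p)$ be the finite family of $m$-graphs that are unions of the images of $p$ embeddings of $T^+$, where the embeddings agree on the roots and have pairwise distinct restrictions to $V(T)$. The following lemma adapts the counting argument of \cite{BC} to this family.

\begin{lemma}\label{count}
Let $G$ be an $\cF(T,m,p)$-free $m$-graph on $n$ vertices. Suppose that each edge contains a pair that lies in fewer than $p$ edges. Then there is a graph $\Gamma$ with $O(n)$ edges such that all but $O(n^{2-a/b})$ edges of $G$ contain an edge of $\Gamma$.
\end{lemma}

\noindent{\bf Proof.} In each edge $e$ choose such a pair $\lambda(e)$. Put $h=|V(T^+)|$ and $\Delta=p^2n^{1-a/b}$. We delete edges in stages, calling a vertex {\em active} if it belongs to $\lambda(e)$ for some remaining edge $e$.

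Suppose that there are an active vertex $x$ and a set $W$ of at most $h$ other vertices, such that fewer than $\Delta$ remaining edges $e$ satisfy $x\in\lambda(e)$ and $e\cap W=\emptyset$. Then add to $\Gamma$ all pairs $xy$ with $y\in W$, and delete all edges $e$ with $x\in\lambda(e)$. Repeat this for as long as possible. Each vertex plays the role of $x$ at most once. So $\Gamma$ has at most $hn$ edges, and at most $\Delta n$ deleted edges contain no edge of $\Gamma$. It suffices to show that no edge remains.

Suppose instead that there are $N\ge1$ active vertices at the end. Embed $T^+$ one edge at a time, starting with any active vertex as the image of a first vertex of $T$. To add an edge at a vertex $x$ that has already been placed, let $W$ be the set of the other vertices used so far. At least $\Delta$ remaining edges $e$ avoid $W$ and have $x\in\lambda(e)$. The other member of $\lambda(e)$ is active and takes at least $\Delta/p$ values. We use it as the next vertex of $T$.

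This produces at least $N(\Delta/p)^b$ embeddings with distinct restrictions to $V(T)$. The $b+1-a$ roots are always sent to active vertices. So some placement of the roots is shared by at least
$$N^{a-b}(\Delta/p)^b\ge n^{a-b}(\Delta/p)^b=p^b\ge p$$
of these embeddings, a contradiction.\qed

The {\em $j$-fold suspension} of a hypergraph is obtained by adding the same $j$ new vertices to every edge. If $j\ge1$ and the hypergraph is connected with at least two edges, then its suspension is linked.

\medskip
\noindent{\bf Proof of Theorem \ref{rational}.} There are three ranges of $l$.

\medskip
\noindent{\bf Case 1: $r-1\le l<r$.} Take $F$ from Theorem~\ref{single} with $\sigma=1/(r-l)$, and let $H$ be the $(r-2)$-fold suspension of $F^p$. In an $H$-free $r$-graph, the link of every $(r-2)$-set is $F^p$-free. Hence
$$\ex(n,H)\le n^{r-2}\,\ex(n,F^p)=O(n^l).$$
Let $Z$ consist of the roots and the $r-2$ suspension vertices, and let $X_i$ be the set of non-roots in the $i$th copy of $F$. Then $e(X_i|Z)=\sigma|X_i|$, and the sizes of these sets do not depend on $p$. By Lemma~\ref{linked}, $H$ has type $l$ when $p$ is large.

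\medskip
In the other two cases, write $l=j+2-a/b$ with integers $j\ge0$ and $1\le a\le b$. Put $m=r-j$ and let $T$ be given by Lemma~\ref{trees}.

\medskip
\noindent{\bf Case 2: $2\le l<r-1$.} Here $j\ge1$. Put $h=j+|V(T^+)|$, take $p_0$ from Lemma~\ref{linked}, and let $p$ be large enough for Lemma~\ref{sunflower}. Let $\cH$ consist of
\begin{itemize}
\item the $r$-graphs formed by $p$ edges through a common $(j+2)$-set, and
\item the $j$-fold suspensions of the members of $\cF(T,m,p)$.
\end{itemize}
All of these are linked. In an $\cH$-free $r$-graph, the link of each $j$-set is $\cF(T,m,p)$-free and has every pair in fewer than $p$ edges. By Lemma~\ref{count}, this link has $O(n^{2-a/b})$ edges. Hence $\ex(n,\cH)=O(n^l)$.

It remains to find the sets required by Lemma~\ref{linked}. Note that $r-l=m-2+a/b$. For a member of the first kind, list each edge with the common vertices first and apply Lemma~\ref{sunflower}. The vertices of a chosen edge outside $Z$ form a set $X_i$ with $0<|X_i|\le m-2$ and $e(X_i|Z)\ge1$, as required.

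For a member of the second kind, apply Lemma~\ref{sunflower} to the $p$ embeddings, with the suspension vertices appended. Let $U$ be the set of vertices of $T$ that are free coordinates. Then $U$ contains no root, and it is nonempty because the embeddings differ on $V(T)$. In the $i$th chosen embedding, let $X_i$ consist of the images of the free coordinates that lie in edges of $T^+$ meeting $U$. Then $e(X_i|Z)\ge e_T(U)$ and
$$|X_i|\le|U|+(m-2)e_T(U)\le(a/b+m-2)\,e_T(U)\le(r-l)\,e(X_i|Z).$$
So $\cH$ has type $l$.

\medskip
\noindent{\bf Case 3: $1<l<2$.} Here $j=0$, $m=r$ and $a<b$. Let $\cC$ be the finite family of $r$-graphs that are the union of an edge $e$ and, for each pair in $e$, of $p$ distinct edges containing that pair. We show that $\cH=\cC\cup\cF(T,r,p)$ has type $l$ when $p$ is large.

Lemma~\ref{count} applies to every $\cH$-free $r$-graph. The graph $\Gamma$ has an independent set of size $\Omega(n)$, and this set spans $O(n^l)$ edges of the $r$-graph. So (A) holds.

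For (B), apply Lemma~\ref{algebraic} with $u=2$, $h=2b+1$ and
$$d_1=(r-1)b,\qquad d_2=d_1+(r-3)(b-a),\qquad c=d_1-(b-a).$$
Note that
\begin{equation}\label{dims}
d_2\ge c\ge 2c-d_2=(r-1)a.
\end{equation}
Let $p$ be large enough for Lemma~\ref{sunflower} with these $h$ and $p_0$. Call the vertices in $V_1$ {\em points} and those in $V_2$ {\em blocks}, and say that a block contains its neighbors in $A$.

Put $n=q^{d_1}$ and $\kappa=q^{b-a}=n^\gamma$. There are $n$ points and $n\kappa^{r-3}$ blocks. By (i), each block contains at most $2\kappa$ points, and each point lies in at least $\kappa^{r-2}/2$ blocks. Since $2c\ge d_2$, property (ii) shows that any two points lie in fewer than $p_0$ common blocks.

Let $L=C_1\log n$, where $C_1$ is a large constant. Keep each point independently with probability $1/L$. By the Chernoff bounds, we can fix a set $V$ of $\Theta(n/L)$ points that meets every block in at most $4\kappa/L$ points.

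\medskip
\noindent{\bf Construction.} For each block $B$ with $|B\cap V|\ge r$, choose a uniformly random $(r-2)$-subset of $B\cap V$, called its {\em center}. Assign each pair in $V$ that lies in some block to one of the blocks containing it, uniformly at random. All these choices are independent. An $r$-subset of $V$ is an edge of $G$ if all of its pairs are assigned to the same block and it contains the center of that block.
\medskip

Thus every edge of $G$ belongs to a unique block. Since $l<2$, we have
$$|G|\le n\kappa^{r-3}(4\kappa/L)^2=O(n^l/L^2)=O(|V|^l).$$

We first bound the independence number. Fix $S\subseteq V$ of size $t=\lceil4rn/\kappa\rceil$. Then $\sum_B|B\cap S|\ge t\kappa^{r-2}/2$. The blocks with $|B\cap S|<r$ contribute at most $rn\kappa^{r-3}\le t\kappa^{r-2}/4$ to this sum. A block with $x=|B\cap S|\ge r$ supplies an edge inside $S$ with probability at least
$$\frac{\binom x{r-2}}{\binom{|B\cap V|}{r-2}}\,p_0^{-\binom r2}\ge x\left(\frac L{4\kappa}\right)^{r-2}p_0^{-\binom r2}.$$
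Apply Lemma~\ref{neg} with the centers fixed and the blocks as colors, and then average over the independent centers. This gives
$$\Pr(S\mbox{ is independent})\le\exp\left(-\frac t4\left(\frac L4\right)^{r-2}p_0^{-\binom r2}\right)\le n^{-2t}.$$
So some outcome has $\alpha(G)<t=O(|V|^{1-\gamma}\log|V|)$.

We next show that every outcome is $\cH$-free. In each edge, the two vertices outside the center form a pair that lies in no other edge. So $G$ is $\cC$-free.

Suppose that $G$ contains a member of $\cF(T,r,p)$. For each of the $p$ embeddings, list the images of the $b+1$ vertices of $T$, followed by the blocks to which the $b$ edges belong. These sequences are distinct, so Lemma~\ref{sunflower} applies. As before, the set $U$ of free vertices of $T$ is nonempty and contains no root. Take one of the $p_0$ chosen sequences, and let $X$ be its set of entries outside $Z$. We claim that, in the bipartite graph $A$,
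\begin{equation}\label{claim}
c\cdot e(X|Z)\ge w(X).
\end{equation}

For a block $B$ in the sequence, let $E_B$ be the set of edges of $T$ whose extensions belong to $B$. We count the incidences in $e(X|Z)$ one block at a time.

If $B\in X$, then $B$ contains at least $|E_B|+1$ points of $X\cup Z$, since $E_B$ is a forest. By \eqref{dims}, its contribution to $c\cdot e(X|Z)-w(X)$ is at least
$$c(|E_B|+1)-d_2\ge(2c-d_2)|E_B|=(r-1)a|E_B|.$$

If $B\in Z$, then distinct edges of $E_B$ have no vertex of $U$ in common. Indeed, suppose that $E_B$ has two edges. In each of the chosen embeddings, both of their extensions belong to $B$ and hence contain the center of $B$. Two edges of $T^+$ share at most one vertex. So $r=3$, and the common vertex of the two edges is sent to the center of $B$ in every chosen embedding. It is therefore a fixed coordinate. Consequently $B$ contributes at least $c\ge(r-1)a$ for each edge of $E_B$ that meets $U$.

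The points of $X$ contribute $-d_1|U|$. Altogether,
$$c\cdot e(X|Z)-w(X)\ge(r-1)\bigl(a\,e_T(U)-b|U|\bigr)\ge0$$
by Lemma~\ref{trees}. This proves \eqref{claim} for each of the $p_0$ chosen sequences, contradicting (ii).

So $G$ is $\cH$-free. By Bertrand's postulate, the values of $|V|$ for consecutive primes $q$ have bounded ratio, and (B) follows. Lemma~\ref{criterion} completes the proof.\qed

\section{Concluding remarks and open problems}

Our results determine exponents, and they leave the following questions open.

\bigskip
\noindent
$\bullet$ The bounds in Definition~\ref{type} differ by a power of the logarithm. By analogy with $(r,l)$-systems~\cite{KMRT}, we expect that the $r$-graphs in Theorem~\ref{partite} have $m_k(H)=\Theta((k^{r-1}\log k)^{l/(l-1)})$.

\medskip
\noindent{\bf Problem.} Is $R(K(1,2,2),t)=\Theta(t^4/\log^2t)$?

\bigskip
\noindent
$\bullet$ For $l<r-1$, Theorem~\ref{rational} uses a family of forbidden $r$-graphs.

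\medskip
\noindent{\bf Problem.} Is every rational number in $(1,2)$ the exponent of $R(H,t)$ for a single $3$-graph $H$?

\bigskip
\noindent
$\bullet$ In Remark 1, the gap between $m_k$ and $g_k$ comes from a forbidden hypergraph that is not $r$-partite. We do not know whether this is the only obstruction.

\medskip
\noindent{\bf Problem.} Let $r\ge3$, and let $H$ be an $r$-partite $r$-graph that contains a cycle. Is $m_k(H)=g_k(H)\,k^{o(1)}$?

\bigskip
\noindent
$\bullet$ We do not know whether Theorem~\ref{rational} holds for $r=2$. Nor do our methods reach the problem of determining $m_k(C_4)$, which was raised in \cite{BFM}.

\end{document}
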